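\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The non-isothermal Westervelt equation beyond caustics]
{Focused waves beyond caustics for a quasilinear non-isothermal Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

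\begin{abstract}
We consider the Westervelt equation in $\R^3$, coupled to Pennes' bioheat equation and driven by a focusing source of high frequency. Steepening, absorption and thermal lensing all act at leading order, and the strength of the source is arbitrary. We construct exact time-periodic solutions and determine their asymptotics in the whole space. Along each ray the wave form obeys a viscous Burgers equation, and at each focal point it is replaced by its Hilbert transform, as predicted by Hunter and Keller. The converging wave fronts are only required to be free of umbilics. Hence folds, cusps, swallowtails, focal lines and all more degenerate caustics of corank one are covered.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
\emph{Focused ultrasound} is strongest near the caustic, the envelope of the acoustic rays. We describe a continuous wave of period $2\pi h$ by the Westervelt equation \cite{Wes} and the temperature which it sustains by the stationary Pennes equation \cite{Pen}:
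\begin{equation}\label{eq:WP}
\begin{aligned}
u_{tt}-c^2(\theta)\Delta u-h^2b(\theta)\Delta u_t&=k(\theta)(u^2)_{tt}+f_h,&&\text{in }\R\times\R^3,\\
-\kappa_a\Delta\theta+W_b(\theta-\theta_a)&=hQ(u_t),&&\text{in }\R^3,\\
u(t+2\pi h,x)&=u(t,x),&&\text{in }\R\times\R^3 .
\end{aligned}
\end{equation}
Here $u$ is the acoustic pressure, $\theta$ the temperature and $\theta_a$ its ambient value. The constants $\kappa_a,W_b>0$ measure heat conduction and perfusion, and
$$Q(u_t)=\frac{Q_0}{2\pi h}\int_0^{2\pi h}u_t^2\,dt,\qquad Q_0\ge0,$$
is the averaged absorption law of \cite[Remark 1.2]{Wil}. The real functions $c,b,k$ are assumed to be analytic near $\theta_a$, with
$$c(\theta_a)=1,\qquad c_1:=c'(\theta_a),\qquad \beta:=b(\theta_a)>0,\qquad k_0:=k(\theta_a).$$
The source $f_h$ will generate a wave of amplitude $h$. In this scaling the nonlinearity, the diffusivity of sound and the heating each change the wave at leading order over a distance of order one.

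The well-posedness theory for the Westervelt--Pennes system is due to Nikoli\'c and Said-Houari \cite{NS1,NS2} and Wilke \cite{Wil}. For the isothermal equation see also \cite{BW}, and \cite{Kal,RK} for periodic solutions. These results concern small data, and the smallness depends on the diffusivity of sound. In \eqref{eq:WP}, however, $\Delta u$ is of size $h^{-1}$ and the diffusivity is of size $h^2$.

This regime belongs to weakly nonlinear geometric optics, which is justified for quasilinear equations as long as the rays do not focus, see \cite{Gue,JMR1} and, for the Westervelt equation, \cite{ES}. Hunter and Keller \cite{HK} derived formally what should happen afterwards: the wave crosses the caustic as a linear wave would, and then resumes its nonlinear evolution. For semilinear equations with Lipschitz or dissipative nonlinearities, the passage through caustics was analysed by Joly, M\'etivier and Rauch \cite{JMR2,JMR3}, see also \cite{CR} for spherical pulses. We are not aware of a published proof for a quasilinear equation. The usual stability estimate needs a bound for $\|u_t\|_\infty$, and already for linear waves this quantity is of size $h^{-1/6}$ at a fold, $h^{-1/4}$ at a cusp and $h^{-1/2}$ on a focal line. Our aim is to prove the law of Hunter and Keller for \eqref{eq:WP}, for all of these caustics at once.

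We first describe the rays. Given a real $H\in C^\infty(S^2)$, let $s_1(\omega)\le s_2(\omega)$ be the eigenvalues of $-\nabla^2H(\omega)$, derivatives being taken on the sphere, and put
$$X(s,\omega)=s\omega+\nabla H(\omega),\qquad J=(s-s_1)(s-s_2),\qquad \nu(s,\omega)=\#\{j:s_j(\omega)<s\}.$$
The line $X(\cdot,\omega)$ is the ray with direction $\omega$, and $J$ is the Jacobian of $X$. Let $\mathcal O\subset\{s<s_1(\omega)\}$ be an open set on which $X$ is injective. Then $\phi(X(s,\omega)):=s-H(\omega)$ satisfies $\nabla\phi=\omega$. The level sets of $\phi$ are converging fronts with principal radii of curvature $s_j-s$. Every compact piece of a strictly convex front with injective Gauss map arises in this way from its support function. For a real $G\in C_c^\infty(\mathcal O\times\T)$ with mean zero in $\sigma\in\T:=\R/2\pi\mathbb Z$ we define
\begin{equation}\label{eq:f}
f_h(t,X(s,\omega))=2|J|^{-1/2}\,G_\sigma\Big(s,\omega,\frac{t-s+H(\omega)}h\Big),\qquad (s,\omega)\in\mathcal O,
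\end{equation}
and $f_h=0$ elsewhere. The \emph{aperture} $\Gamma$ is the projection of $\operatorname{supp}G$ to $S^2$, and the \emph{caustic} is the compact null set $\mathcal C=\{X(s_j(\omega),\omega):\omega\in\Gamma,\ j=1,2\}$.

Let $\cH e^{-in\sigma}=-i\sgn(n)e^{-in\sigma}$ be the Hilbert transform. The limit problem for the mean free wave form $U(s,\omega,\sigma)$ and the temperature $\Theta(x)$ consists of
\begin{equation}\label{eq:ray}
\begin{aligned}
&U_s-\tfrac\beta2U_{\sigma\sigma}-\big(c_1\Theta(X)+k_0|J|^{-1/2}U\big)U_\sigma=G,\qquad s\ne s_1,s_2,\\
&U|_{s=s_j+0}=\cH U|_{s=s_j-0},\qquad U=0\ \text{ for } s\ll0,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:heat}
-\kappa_a\Delta\Theta+W_b\Theta=Q_0\int_{S^2}\int_\R\|U_\sigma(s,\omega)\|_{L_2(\T)}^2\,\delta_{X(s,\omega)}\,ds\,d\omega .
\end{equation}
We look for $\Theta$ with $\|\Theta\|_*:=\sup\jb\xi^{11/4}|\hat\Theta(\xi)|<\infty$. Such a function has a trace on every ray.

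Two wave fields are associated with $U$. Off the caustic there is the finite sum over rays
$$R_h[U](\sigma,x)=\sum_{X(s,\omega)=x}|J|^{-1/2}\,U\Big(s,\omega,\sigma-\frac{s-H(\omega)}h\Big).$$
The second field is defined on all of $\R^3$. For $n\in\mathbb Z\setminus\{0\}$ we use the polar coordinates
\begin{equation}\label{eq:polar}
\xi=\rho\omega,\qquad \omega\in S^2,\qquad n\rho>0,\qquad \lambda=\rho-n/h .
\end{equation}
For a function $A(s,\omega)$ with $\tilde A(\lambda,\omega):=\int e^{-is\lambda}A(s,\omega)\,ds$, define $I_n[A]$ by
\begin{equation}\label{eq:I}
\widehat{I_n[A]}(\xi)=\frac{2\pi}{i\rho}\,e^{-inH(\omega)/h}\,\tilde A(\lambda,\omega).
\end{equation}
We write $a:=\cH^{-\nu}U=\sum a_ne^{-in\sigma}$ and $I[a]:=\sum I_n[a_n]e^{-in\sigma}$.

The paper is organized as follows. Section \ref{sec:ray} treats the equations along the rays, and Section \ref{sec:spaces} introduces the function spaces. In Section \ref{sec:app} we construct an approximate solution, and in Section \ref{sec:lin} we invert the linearization at it. Section \ref{sec:proof} contains the proof of our main result.

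\begin{theorem}\label{thm:main}
Let $c,b,k,H$ and $G$ be as above, and suppose that the fronts have no umbilic in the aperture, that is,
\begin{equation}\label{eq:A}
s_1(\omega)<s_2(\omega)\quad\text{for all }\omega\in\Gamma .
\end{equation}
Then there are $h_0,\delta>0$ such that for $0<h\le h_0$ problem \eqref{eq:WP}, \eqref{eq:f} has a solution
$$u_h(t,x)=hv_h(t/h,x),\qquad\theta_h=\theta_a+h\Theta_h,$$
$$v_h\in W_2^2(\T;L_2(\R^3))\cap W_2^1(\T;W_2^2(\R^3)),\qquad\Theta_h\in W_2^2(\R^3),$$
with $\|u_h\|_\infty+\|\theta_h-\theta_a\|_\infty\le h^\delta$ and the following properties.
\begin{enumerate}
\item For every sequence $h\to0$ there are a subsequence and a solution $(U,\Theta)$ of \eqref{eq:ray}, \eqref{eq:heat} such that, for each compact set $D\subset\R^3\setminus\mathcal C$,
\begin{equation}\label{eq:conv}
\|\Theta_h-\Theta\|_*+\|v_h-I[a]\|_{W_2^1(\T;L_2(\R^3))}+\|v_h-R_h[U]\|_{W_2^1(\T;L_2(D))}\to0 .
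\end{equation}
\item If $Q_0|c_1|$ lies below a positive bound, which depends on $H,G,\beta,k_0,\kappa_a,W_b$, then $(U,\Theta)$ is unique, and the left side of \eqref{eq:conv} is $O(h^\delta)$ for the whole family.
\end{enumerate}
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}
\item No smallness of $G$ or $k_0$ is assumed, and $Q_0$, $c_1$ are restricted only in part (2).
\item Condition \eqref{eq:A} says that the singularities of $X$ have corank one. Neither genericity nor finite type is required, and any number of rays may cross at a point.
\item On the ray through an umbilic, $|J|^{-1/2}=|s-s_1|^{-1}$ is not locally integrable, so that the limit problem itself changes its nature. Such rays, and in particular the point focus of a spherical front, are not covered. We also make no claim about uniqueness or dynamical stability of $(u_h,\theta_h)$.
\end{enumerate}
\end{remarks}

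For the comparison with \cite{HK} we single out the case $Q_0=0$.

\begin{corollary}
Let $\beta>0$, $k_0\in\R$ and assume \eqref{eq:A}. For small $h$ the equation
$$u_{tt}-\Delta u-h^2\beta\Delta u_t=k_0(u^2)_{tt}+f_h$$
has a periodic solution $u_h=hv_h(t/h,x)$ with $v_h=I[a]+O(h^\delta)$ in $W_2^1(\T;L_2(\R^3))$ and $v_h=R_h[U]+O(h^\delta)$ in $W_2^1(\T;L_2(D))$ for compact $D\subset\R^3\setminus\mathcal C$. Here $U$ is the unique solution of \eqref{eq:ray} with $\Theta=0$.
\end{corollary}

The proof uses no normal form of the caustic and no expansion to high order. It rests on three points. First, in a Fourier--Lebesgue norm with large exponent $p$, in the spirit of \cite{Bou,Gru}, the product of two waves costs essentially $h^{-1/p}$, however strongly they focus. A crude approximate solution is therefore sufficient. Second, on narrow cones of directions the linearization is close to a Schr\"odinger system, which has an energy estimate since $|J|^{-1/2}$ is locally integrable. We pass from this $L_2$-estimate to large $p$ in small steps, a device which we take from work on matrices with off-diagonal decay \cite{Tes,SS}. Third, the loss of derivatives is removed by a balance of wave action of Manley--Rowe type \cite{MR}, which needs no uniform bound for $u_t$.

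\subsection{Notations}
We write $\jb\xi=(1+|\xi|^2)^{1/2}$, $\hat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$ and $v=\sum v_ne^{-in\sigma}$. The measure on $\T$ has mass one, and $|g|_q:=\|g\|_{L_q}+\|h\nabla g\|_{L_q}$ on $\R^3$.

Four numbers will be fixed in this order: $\delta_0$ small, $p$ large, $\varepsilon$ small, $\tau$ large. After that $h$ is taken small. We put
$$N=h^{-\varepsilon},\qquad\Lambda_*=h^{-\delta_0},$$
and $\Lambda\in[N,\Lambda_*]$ unless stated otherwise. The projection onto the harmonics $0<|n|\le N$ is called $\Pi$. A letter $C$ \emph{in an exponent} is a numerical constant, which may change from line to line but is independent of the four numbers. Constants in $\lesssim$ and $O(\cdot)$ may depend on these numbers, on the data and on a bound $R$ for the norm of $\Theta$, but not on $h$, $\Lambda$, $\omega$ or the harmonics. Note that $\log(1/h)\lesssim N$.

Besides stationary phase and van der Corput's lemma, we use the Stein--Tomas theorem, which states that $\|\int_{S^2}e^{ix\cdot\omega}g\,d\omega\|_{L_4(\R^3)}\lesssim\|g\|_{L_2(S^2)}$. For all three see \cite[Chapters VIII, IX]{Ste}.

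\section{The equations along the rays}\label{sec:ray}

Let $\Theta$ be real with $\|\Theta\|_*<\infty$, and let $\Theta^\Lambda$ be its part with frequencies $|\xi|\le\Lambda$. The Fourier transform of the restriction of $\Theta$ to a line is bounded by the integral of $|\hat\Theta|$ over the orthogonal planes, hence by $C\|\Theta\|_*\jb\lambda^{-3/4}$. In this way $\vartheta:=\Theta\circ X$ is defined, and for all $\omega$ and $\Lambda\ge1$
\begin{equation}\label{eq:trace}
\|\vartheta\|_{L_2(ds)}+\Lambda^{1/4}\|\vartheta-\Theta^\Lambda\circ X\|_{L_2(ds)}+\Lambda^{-5/4}\|\nabla\Theta^\Lambda\|_\infty\le C\|\Theta\|_* .
\end{equation}
Put $E(s)=e^{-\beta|s|/8}$ and $d(\Theta,\Theta')=\sup_\omega\int E|\vartheta-\vartheta'|\,ds$. By \eqref{eq:trace} we have $d(\Theta,\Theta')\le C\|\Theta-\Theta'\|_*$. Moreover $d(\Theta_j,\Theta)\to0$ if $\|\Theta_j\|_*$ is bounded and $\Theta_j\rightharpoonup\Theta$ in $L_2$, because then $\Theta_j^\Lambda\to\Theta^\Lambda$ boundedly and locally uniformly.

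In terms of $a=\cH^{-\nu}U$, which is continuous in $s$, problem \eqref{eq:ray} reads
\begin{equation}\label{eq:a}
a_s=\tfrac\beta2a_{\sigma\sigma}+c_1\vartheta a_\sigma+\tfrac12\sum_{l=0}^2\varkappa_l\,\cH^{-l}\partial_\sigma(\cH^la)^2+G,\qquad\varkappa_l=k_0|J|^{-1/2}1_{\{\nu=l\}} .
\end{equation}
The singularity $|s-s_j|^{-1/2}$ is critical for the parabolic scaling. We show that nevertheless no shock forms at the caustic.

\begin{lemma}\label{lem:ray}
Problem \eqref{eq:ray} has a unique solution which is smooth in $\sigma$. Let $\cT\Theta$ be the solution of \eqref{eq:heat} for this $U$. For all $j$, with constants independent of $\Theta$, $\Theta'$ and $\omega$,
\begin{gather}
\|a(s,\omega)\|_{W_2^j(\T)}\le C_jE(s),\qquad\|a-a'\|_{(L_1\cap L_\infty)(\R;W_2^j(\T))}\le C_j|c_1|\,d(\Theta,\Theta'),\label{eq:abound}\\
|\widehat{\cT\Theta}(\xi)|\le CQ_0\jb\xi^{-3}\log(2+|\xi|),\qquad\|\cT\Theta-\cT\Theta'\|_*\le CQ_0|c_1|\,d(\Theta,\Theta').\label{eq:T}
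\end{gather}
\end{lemma}

\begin{proof}
For $\omega\notin\Gamma$ we have $U=0$, so let $\omega\in\Gamma$. A translation of $\sigma$ by $c_1\int_0^s\vartheta$ removes $\vartheta$, commutes with $\cH$ and preserves the norms of $G$. For the first bound we may thus assume $\vartheta=0$. By \eqref{eq:A}, $\varkappa:=k_0|J|^{-1/2}$ is $O(|s-s_j|^{-1/2})$ near $s_j$ and $O(|s|^{-1})$ at infinity. The standard energy estimates, with and without use of the viscosity, give
\begin{equation}\label{eq:en}
\frac d{ds}\|\partial_\sigma^jU\|_2^2+\frac\beta4\|\partial^j_\sigma U\|_2^2\le C_j\min\big\{|\varkappa|\|U_\sigma\|_\infty,\varkappa^2\|U\|_\infty^2\big\}\|\partial_\sigma^jU\|_2^2+C\|\partial_\sigma^jG\|_2^2 .
\end{equation}
The maximum principle bounds $U$ for $s<s_1$. Hence $U$ exists and has uniform bounds up to $s_1-t_0$, where $t_0>0$ is fixed so that $G=0$ for $s\ge s_1-t_0$.

On the remaining interval we propagate a modulus of continuity, following an idea of \cite{KNV}. Let $t=s_1-s$ and $U^\pm=U(s,\sigma\pm z/2)$. The difference $F=U^+-U^-$ vanishes at $z=0$ and solves
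$$F_s=2\beta F_{zz}+\varkappa FF_z+\tfrac12\varkappa(U^++U^-)F_\sigma,\qquad\text{where }|\varkappa F|\le Bt^{-1/2}$$
for some $B>0$. We regard this as a linear equation on $z>0$. An increasing function $t^{\eta/2}w(z/\sqrt t)$ of $z$ is a supersolution if
$$2\beta w''+(B-y/2)w'+\tfrac\eta2w\le0,\qquad y>0 .$$
Take $w(y)=1-e^{-By/\beta}$ for $y\le4B$ and $w(y)=w(4B)(y/4B)^{2\eta}$ for $y\ge4B$. On the first interval $2\beta w''+Bw'=-B^2\beta^{-1}e^{-By/\beta}$, and on the second $(B-y/2)w'\le-\eta w/2$. For small $\eta>0$ the function $w$ is therefore concave and satisfies the inequality. Comparing $\pm F$ with a large multiple of the supersolution, we get $\|U_\sigma\|_\infty\le Ct^{(\eta-1)/2}$. Thus $|\varkappa|\|U_\sigma\|_\infty$ is integrable up to $s_1$, and \eqref{eq:en} bounds all derivatives there.

The map $\cH$ is an isometry. Since $\varkappa$ is locally integrable, \eqref{eq:en} with $j=2$ continues the solution over an interval of fixed length after $s_1$. We repeat the argument at $s_2$. As $\varkappa^2$ is integrable at infinity, \eqref{eq:en} yields the first bound in \eqref{eq:abound}.

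If $a,a'$ solve \eqref{eq:a} with different coefficients, the energy estimate for $e_j=\|a-a'\|_{W_2^j}$ is
\begin{equation}\label{eq:diff}
\frac{de_j}{ds}+\frac\beta2e_j\le C_jE\Big(|\varkappa|e_j+|c_1||\vartheta-\vartheta'|+\sum_l|\varkappa_l-\varkappa_l'|\Big)+\|G-G'\|_{W_2^j}.
\end{equation}
This proves uniqueness and the second bound in \eqref{eq:abound}. Finally, $e=\|U_\sigma\|_2^2$ is continuous in $s$, and
$$e_s=\int_\T\big(-\beta U_{\sigma\sigma}^2+\varkappa U_\sigma^3+2G_\sigma U_\sigma\big)$$
does not contain $\vartheta$. So $\|e\|_{W_1^1(\R)}\le C$ and $\|e-e'\|_{W_1^1(\R)}\le C|c_1|d(\Theta,\Theta')$. The right side of \eqref{eq:heat} has the Fourier transform $Q_0\int_{S^2}e^{-i\xi\cdot\nabla H}\tilde e(\xi\cdot\omega,\omega)\,d\omega$. Since $\int_{S^2}\jb{\xi\cdot\omega}^{-1}d\omega\le C\jb\xi^{-1}\log(2+|\xi|)$, we obtain \eqref{eq:T}.
\end{proof}

The function $a$ is only H\"older continuous in $(s,\omega)$. For $|n|\le N$ we define $a_n^\Lambda$ by multiplying $\tilde a_n$ with a smooth even cut-off to $|\lambda|\le\Lambda$ and mollifying in $\omega$ over caps of radius $1/\Lambda$. For $|n|>N$ we put $a_n^\Lambda=0$. Fix a compact neighbourhood $\Gamma'$ of $\Gamma$ on which $s_1<s_2$. We call $A(s,\omega)$ \emph{admissible} if
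$$\operatorname{supp}\tilde A\subset[-\Lambda,\Lambda]\times\Gamma'\quad\text{and}\quad\|\tilde A\|_{C^1}\lesssim\Lambda .$$
By \eqref{eq:abound}, $|n|^ja_n^\Lambda$ is admissible for each $j$.

\begin{lemma}\label{lem:smooth}
If $\|\Theta\|_*\le R$, then for each $j$
$$\|a_n(\cdot,\omega)\|_{W_1^1(\R)}+\Lambda^{1/6}\|(a_n-a_n^\Lambda)(\cdot,\omega)\|_{W_1^1(\R)}\lesssim|n|^{-j}.$$
\end{lemma}

\begin{proof}
The first term is bounded by \eqref{eq:trace}--\eqref{eq:abound}. This also settles $|n|>N$, since $N$ is a power of $1/h$. Now displace $(s,\omega)$ by at most $\varrho$, with $\omega$ staying near $\Gamma$. In $L_1(E\,ds)$ the functions $\varkappa_l$ change by $O(\varrho^{1/2})$, and $\vartheta$ changes by $O(\varrho^{1/6})$, as \eqref{eq:trace} with $\Lambda=\varrho^{-2/3}$ shows. By \eqref{eq:diff}, $a$ changes by $O(\varrho^{1/6})$ in $(L_1\cap L_\infty)(\R;W_2^j)$ for all $j$. By \eqref{eq:a}, the same holds for $a_s$ in $L_1(\R;W_2^j)$. The estimate for the mollification follows.
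\end{proof}

\section{Function spaces}\label{sec:spaces}

Let $u=hv(t/h,x)$ with $v_0=0$, let $\theta=\theta_a+h\Theta$, and write $f_n$ for the harmonics of $f_h(h\sigma,x)$. With $\gamma_n=(c^2(\theta)-ihnb(\theta))^{-1}$, the first equation in \eqref{eq:WP} is equivalent to
\begin{equation}\label{eq:N}
\cN_n(v):=-h\Delta v_n-\frac{n^2}h\gamma_nv_n+n^2\gamma_nk(\theta)(v^2)_n-\gamma_nf_n=0,\qquad n\ne0 .
\end{equation}
For $|n|\le N$ its leading part is
$$\cM_n(v):=P_nv_n+n^2\big(2c_1\Theta v_n+k_0(v^2)_n\big)-f_n,\qquad P_n:=-h\Delta-\frac{n^2}h-i\beta n^3 .$$
The modulus $m_n$ of the symbol of $P_n$ satisfies
\begin{equation}\label{eq:m}
\jb\lambda(|n|+h|\xi|)+\jb{h\xi}^2\lesssim m_n\lesssim h^{-1}|n|^3\jb{h\xi}^2 .
\end{equation}
Since $|n|+h|\xi|\gtrsim\jb{h\lambda}$, it follows with $r=|\xi|$ that
\begin{equation}\label{eq:int}
\int_0^\infty\big(1+(hr)^{1/2}\big)\frac{dr}{m_n}\lesssim\log\frac1h\lesssim N .
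\end{equation}
For $2\le q\le\infty$ we define
$$\|g\|_{Y_q^n}=\big\||\xi|\jb{h\xi}\hat g\big\|_{L_q(m_n^{-1}dr\,d\omega)},\qquad\|w\|_{X_q^n}=\|P_nw\|_{Y_q^n}.$$
In particular $\|g\|_{Y_2^n}=\|\jb{h\xi}m_n^{-1/2}\hat g\|_{L_2}$, $\|w\|_{X_2^n}=\|\jb{h\xi}m_n^{1/2}\hat w\|_{L_2}$, and $\|g\|_{Y_2^n}\lesssim N\|g\|_{Y_q^n}$. For coefficients we use
$$[g]=\int_0^\infty r\jb{hr}\sup_{|\xi|=r}|\hat g|\,dr,\qquad\|g\|_\cA=\sup\frac{|\hat g|}\psi,\qquad\psi=\jb\xi^{-3+1/24}\jb{h\xi}^{-1}.$$

\begin{lemma}\label{lem:prod}
The following estimates hold. In (a)--(c) each norm may carry its own index $n$.
\begin{itemize}
\item[(a)] $\|gw\|_{Y_q}\lesssim N[g]\|w\|_{X_q}$ and $[w]\lesssim N\|w\|_{X_\infty}$.
\item[(b)] $|w|_4\lesssim Nh^{-1/4}\|w\|_{X_2}$, $\|g\|_{Y_2}\lesssim Nh^{-1/4}|g|_{4/3}$ and $\|w\|_\infty\lesssim Nh^{-1}\|w\|_{X_q}$.
\item[(c)] $h^{1/q}\|ww'\|_{Y_q}+\sup_\xi\jb\xi^{1-2/q}\jb{h\xi}|\widehat{ww'}(\xi)|\lesssim N^2\|w\|_{X_q}\|w'\|_{X_q}$.
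\item[(d)] If $\|g\|_\cA\le1$, then $\|g\|_\infty\lesssim h^{-1/24}$. Multiplication by $g$ has norm $O(h^{-1/24})$ on $\cA$ and norm $O(n^2h^{-1/24-1/q})$ on $Y_q^n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Phi(r)=\jb{hr}\sup_{|\xi|=r}|\hat g|$. As a map between the underlying $L_q$-spaces, $w\mapsto gw$ has a kernel bounded by $C|\xi||\xi'|\Phi(|\xi-\xi'|)$. This expression is symmetric, and
$$\int_{S^2}|\xi|\,r\,\Phi(|\xi-r\omega|)\,d\omega=2\pi\int_{||\xi|-r|}^{|\xi|+r}t\Phi(t)\,dt\le2\pi[g].$$
Schur's test and \eqref{eq:int} give the first claim. The second is \eqref{eq:int}.

(b) By the Stein--Tomas theorem, $\|w\|_{L_4}\lesssim\int r^{5/4}\|\hat w(r\,\cdot)\|_{L_2(S^2)}dr$. The Cauchy--Schwarz inequality and \eqref{eq:int} yield
\begin{equation}\label{eq:ST}
\|w\|_{L_4}\lesssim Nh^{-1/4}\|m_n^{1/2}\hat w\|_{L_2}.
\end{equation}
This estimate and its dual prove the first two claims. The third follows from $\|w\|_\infty\le\|\hat w\|_{L_1}$ and $|\xi|\le h^{-1}\jb{h\xi}$.

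(c) For $q=2$ use $\|ww'\|_{Y_2}\lesssim|w|_4|w'|_4$ and $\jb{h\xi}|\widehat{ww'}|\lesssim|w|_2|w'|_2$. For $q=\infty$ use (a), and the case $q=2$ when $|\xi|\le1$. Bilinear interpolation gives the rest.

(d) We have $\|\psi\|_{L_1}+\sup|\xi|^3\psi\lesssim h^{-1/24}$. Let $\Phi$ be $\psi$ or $|\xi|^{-1}\jb{h\xi}^{-1}$. Splitting the convolution according to whether the argument of $\Phi$ has modulus larger or smaller than $|\xi|/2$, we find $\psi*\Phi\lesssim h^{-1/24}\Phi$. This proves the bounds on $\cA$ and $Y_\infty^n$. By \eqref{eq:m}, $h^{1/2}n^{-2}\|\cdot\|_{L_2}\lesssim\|\cdot\|_{Y_2^n}\lesssim\|\cdot\|_{L_2}$, which gives the bound on $Y_2^n$. Now interpolate.
\end{proof}

For $v=\Pi v$ let $\|v\|_{\XX_q}$ be the $\ell_q$-norm of the sequence $|n|^\tau\|v_n\|_{X_q^n}$, and define $\YY_q$ likewise. Since $|n+n'|^\tau\le2^\tau|n|^\tau|n'|^\tau$, Lemma \ref{lem:prod} carries over to these spaces at the cost of factors $N^C$, where $C$ does not depend on $\tau$. From now on $\Theta$ belongs to
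$$\mathcal K=\{\Theta\text{ real}:\|\Theta\|_\cA\le R\}.$$
Then $[\Theta]\lesssim1$ and $[\Theta-\Theta^\Lambda]\lesssim\Lambda^{-1/2}$. If $\tilde A$ is supported in $|\lambda|\le\Lambda_*$, then \eqref{eq:I} gives
\begin{equation}\label{eq:IX}
\|I_n[A]\|_{X_\infty^n}\lesssim n^4\sup_\omega\|A\|_{W_1^1(\R)}.
\end{equation}
Moreover $I_n:L_2(ds\,d\omega)\to L_2(\R^3)$ is a contraction, and it is an isometry on functions with $\tilde A$ supported in $|\lambda|<1/h$.

\section{An approximate solution}\label{sec:app}

Let $n=n_1+n_2$, where all three numbers are nonzero and $|n_1|,|n_2|\le N$. Suppose that $\rho\omega=\rho_1\omega_1+\rho_2\omega_2$ in the respective coordinates \eqref{eq:polar}, and put $\mu=\lambda_1+\lambda_2-\lambda$ and $\varsigma=\sgn(n_1n_2n)$. Then
$$\rho_1\rho_2|\omega_1-\omega_2|^2=\mu(\rho_1+\rho_2+\rho),\qquad\rho(\omega-\omega_1)=\rho_2(\omega_2-\omega_1)+\mu\omega_1 .$$
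If $|\lambda|,|\lambda_1|,|\lambda_2|\le1/(2h)$, we conclude that
\begin{equation}\label{eq:res}
\varsigma\mu\ge0,\qquad|\omega_1-\omega|+|\omega_2-\omega|\lesssim N^C(h|\mu|)^{1/2}.
\end{equation}
With $k_\varsigma:=(-i\varsigma)^\nu|J|^{-1/2}$, equation \eqref{eq:a} takes the form
\begin{equation}\label{eq:an}
-2in\,\partial_sa_n-i\beta n^3a_n+n^2\Big(2c_1\vartheta a_n+k_0\sum_{n_1+n_2=n}k_\varsigma a_{n_1}a_{n_2}\Big)=-2inG_n .
\end{equation}
Part (b) of the next lemma shows that $k_\varsigma$, and with it the Hilbert transform, is produced by multiplying two waves.

\begin{lemma}\label{lem:waves}
Let $A,A_1,A_2$ be admissible and $0<|n|\le N$.
\begin{itemize}
\item[(a)] For $|\eta|\le\Lambda$ we have $e^{i\eta\cdot x}I_n[A]-I_n[e^{i\eta\cdot X}A]=O(h\Lambda^C)$ in $Y_\infty^n$ and in $L_2$.
\item[(b)] In the region $|\lambda|\le h^{-9/10}$, the Fourier transform of $I_{n_1}[A_1]I_{n_2}[A_2]-I_n[k_\varsigma A_1A_2]$ is $O(\Lambda^Ch^{1/8}|\xi|^{-1})$.
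\item[(c)] Let $\chi(\omega)$ be supported in a cap of radius $\alpha\in[h^{1/2},\pi]$, with $|\chi|+\alpha|\nabla\chi|\lesssim1$. Then $\|I_n[\chi A]\|_{L_4}\lesssim\Lambda^C\alpha^{1/2}$. Furthermore $\|I_n[A]\|_\infty\lesssim\Lambda^Ch^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Both Fourier transforms vanish for $|\lambda|>2\Lambda$. For $|\lambda|\le2\Lambda$, the point $\xi-\eta$ has the coordinates
$$\lambda'=\lambda-\eta\cdot\omega+O(h\Lambda^C),\qquad\omega'=\omega-\tfrac hn\big(\eta-(\eta\cdot\omega)\omega\big)+O(h^2\Lambda^C).$$
Hence $nH(\omega')/h=nH(\omega)/h-\eta\cdot\nabla H(\omega)+O(h\Lambda^C)$. Insert this in \eqref{eq:I}.

(b) We compute the convolution in bipolar coordinates. The volume element is $|\rho_1\rho_2/\rho|\,d\lambda_1d\lambda_2d\varphi$, where $\varphi$ is the angle around $\omega$. Thus the Fourier transform of the product is $\frac{2\pi}{i\rho}e^{-inH(\omega)/h}$ times
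\begin{equation}\label{eq:circ}
\frac{-i\varsigma}{(2\pi)^2}\iint_{\varsigma\mu>0}\int_0^{2\pi}e^{-i\Psi}\tilde A_1(\lambda_1,\omega_1)\tilde A_2(\lambda_2,\omega_2)\,d\varphi\,d\lambda_1d\lambda_2,
\end{equation}
with $\Psi=\sum_j(\rho_j-\lambda_j)(H(\omega_j)-H(\omega))$. Write $\omega_j=\omega\cos\alpha_j+e\sin\alpha_j$, where $e=e(\varphi)\perp\omega$ is a unit vector and the signed angles $\alpha_j$ do not depend on $\varphi$. Then $\sum\rho_j\sin\alpha_j=0$, $\sum\rho_j(1-\cos\alpha_j)=\mu$ and
$$H(\omega_j)-H(\omega)=\sin\alpha_j\,\nabla H\cdot e+(1-\cos\alpha_j)\nabla^2H(e,e)+O(|\alpha_j|^3).$$
By \eqref{eq:res} it follows that
\begin{equation}\label{eq:Psi}
\Psi=\mu\nabla^2H(e,e)+O\big(\Lambda^C(h|\mu|)^{1/2}\jb\mu\big)\quad\text{in }C^2\text{ with respect to }\varphi .
\end{equation}
Here $-\nabla^2H(e,e)=s_1\cos^2\varphi+s_2\sin^2\varphi$ has nondegenerate critical points, uniformly for $\omega$ near $\Gamma'$. Van der Corput's lemma therefore shows that
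\begin{equation}\label{eq:vdC}
\text{the }\varphi\text{-integral in \eqref{eq:circ} is }O(\Lambda^C\jb\mu^{-1/2})\quad\text{if }h|\mu|\le\Lambda^{-C_0},
\end{equation}
where $C_0$ is a large numerical constant.

Now replace $\Psi$ by $\mu\nabla^2H(e,e)$ and $\omega_j$ by $\omega$ in \eqref{eq:circ}. For $|\mu|\le h^{-1/4}$ the error is $O(\Lambda^Ch^{1/8})$ by \eqref{eq:res} and \eqref{eq:Psi}. For larger $|\mu|$ both $\varphi$-integrals are of this size. It remains to identify the new expression. The function $k_\varsigma$ is the boundary value in $L_{1,\rm loc}$, at $z=s-i\varsigma0$, of
$$\big((s_1-z)(s_2-z)\big)^{-1/2}=\frac1{2\pi}\int_0^{2\pi}\frac{d\varphi}{s_1\cos^2\varphi+s_2\sin^2\varphi-z}.$$
Hence $\tilde k_\varsigma(-\mu)=-i\varsigma1_{\{\varsigma\mu>0\}}\int_0^{2\pi}e^{-i\mu\nabla^2H(e,e)}d\varphi$. So the new expression is exactly $(k_\varsigma A_1A_2)^\sim(\lambda,\omega)$.

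(c) By a partition into $\Lambda^C$ pieces we may assume $\alpha\le\Lambda^{-C_0}$. Apply \eqref{eq:circ} to $I_n[\chi A]^2$. Then $\omega$ lies in the cap, and $h|\mu|\lesssim N\alpha^2$. The functions $\chi(\omega_j)$ have total variation $O(1)$ in $\varphi$, so that \eqref{eq:vdC} remains valid. Plancherel's theorem gives
$$\|I_n[\chi A]\|_{L_4}^4\lesssim\Lambda^C\alpha^2\int_{|\lambda|\le1/h}\jb\lambda^{-1}d\lambda\lesssim\Lambda^C\alpha^2 .$$
The last claim follows from Bernstein's inequality, because the spectrum of $I_n[A]$ has measure $O(\Lambda^Ch^{-2})$. More precisely, apply $\|g\|_\infty\le|\operatorname{supp}\hat g|^{1/2}\|g\|_{L_2}$ to $g=I_n[A]^2$, whose spectrum lies in a ball of radius $O(N/h)$, to get first $\|I_n[A]\|_\infty\lesssim\Lambda^Ch^{-3/4}$. For the exponent $1/2$ use the formula
\begin{equation}\label{eq:Debye}
I_n[A](x)=\frac1{2\pi i}\int_{S^2}e^{in(x\cdot\omega-H(\omega))/h}\Big(\frac nhA-iA_s\Big)(x\cdot\omega,\omega)\,d\omega,
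\end{equation}
which follows from \eqref{eq:I}. The Hessian of the phase has the eigenvalues $s_j-x\cdot\omega$, and one of them is at least $(s_2-s_1)/2$ in modulus. For bounded $x$, van der Corput's lemma in one local coordinate bounds the integral by $\Lambda^Ch^{-1/2}$. For large $|x|$ both eigenvalues are comparable to $|x|$ near $\pm x/|x|$, the gradient is comparable to $|x|$ elsewhere, and the same argument applies after expanding $A$ in its frequencies $\lambda$.
\end{proof}

Put $v^\flat=I[a^{\Lambda_*}]$. By \eqref{eq:IX} and Lemma \ref{lem:smooth}, $\|v^\flat\|_{\XX_\infty}\lesssim1$. Rays which cross at large angles make one corrector necessary.

\begin{lemma}\label{lem:app}
There is a real $v^\sharp=\Pi v^\sharp$, depending continuously on $v^\flat$, such that
\begin{gather*}
\|v^\sharp\|_{\XX_p}\lesssim N^Ch^{4/(5p)},\qquad\|\Pi(v^\sharp w)\|_{\YY_p}\lesssim N^Ch^{2/(3p)}\|w\|_{\XX_p},\\
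\|\Pi\cM(v^\flat+v^\sharp)\|_{\YY_p}\lesssim N^Ch^{6/(5p)}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_*$. We begin with the source $f_n=-2in|J|^{-1/2}G_ne^{in\phi/h}$. To compute $\hat f_n(\rho\omega)$, integrate first over the planes $x\cdot\omega=s$. The phase $\phi-s$ is stationary where $\nabla\phi=\pm\omega$. The sign $+$ gives the point $X(s,\omega)$, with critical value $-H(\omega)$ and negative definite Hessian $(s+\nabla^2H)^{-1}$. Its contribution is $\frac{2\pi h}{in}e^{-inH/h}(-2inG_n+O(h))$, with a remainder which is smooth and compactly supported in $s$. The sign $-$ gives a smooth multiple of $e^{-2ins/h}$, which is negligible after the integration in $s$, since $n\rho>0$. Therefore, for each $j$,
\begin{equation}\label{eq:fn}
|\xi|\,\big|\hat f_n-\widehat{I_n[-2inG_n]}\big|\lesssim h|n|^{-j}\jb\lambda^{-j}.
\end{equation}

Let $g$ be the part of $(k_0n^2((v^\flat)^2)_n)_{0<|n|\le N}$ with $|\lambda|>h^{-9/10}$. We claim that
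\begin{equation}\label{eq:r1}
\|\Pi\cM(v^\flat)-g\|_{\YY_\infty}\lesssim N^C\Lambda^{-1/6}+\Lambda^Ch^{1/8}\lesssim N^Ch^{2/p}.
\end{equation}
The last step holds if $\delta_0$ is small and $p\ge12/\delta_0$. The term $(\Theta-\Theta^\Lambda)v^\flat$ is covered by Lemma \ref{lem:prod}(a). For $|\lambda|>h^{-9/10}$ only $f_n$ remains, and it is negligible there. For $|\lambda|\le h^{-9/10}$ we use \eqref{eq:fn}, Lemma \ref{lem:waves}(a),(b) and the fact that $P_n$ has the symbol $2n\lambda+h\lambda^2-i\beta n^3$. They show that, up to $O(\Lambda^Ch^{1/8})$, the remaining terms equal $I_n[r_n]$. Here $r_n$ is the defect in \eqref{eq:an} when $a,\vartheta$ are replaced by $a^\Lambda,\Theta^\Lambda\circ X$. Since $k_\varsigma$ is bounded in $L_1+L_\infty$, Lemma \ref{lem:smooth} and \eqref{eq:trace} give $|\tilde r_n|\le\|r_n\|_{L_1(ds)}\lesssim|n|^{-j}\Lambda^{-1/6}$. This proves \eqref{eq:r1}.

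Define $v_n^\sharp=-P_n^{-1}g_n$. Lemma \ref{lem:prod}(c) yields $\|v^\sharp\|_{\XX_\infty}\lesssim N^C$. The operator $h\nabla$ multiplies $\tilde A$ in \eqref{eq:I} by $ih\rho\omega$, so Lemma \ref{lem:waves}(c) gives $|n|^\tau|v_n^\flat|_4\lesssim\Lambda^C$ and $|n|^\tau|g_n|_2\lesssim\Lambda^C$. As $m_n\gtrsim h^{-9/10}$ on the spectrum of $g_n$, we obtain
$$\|v^\sharp\|_{\XX_2}\lesssim\Lambda^Ch^{9/20}\le h^{2/5},\qquad|n|^\tau|v_n^\sharp|_2\lesssim\Lambda^Ch^{9/10},\qquad|n|^\tau|v_n^\sharp|_4\lesssim1 .$$
The corrector cancels $g$ and creates the terms $n^2\big((2c_1\Theta+2k_0v^\flat+k_0v^\sharp)v^\sharp\big)_n$. They are $O(N^C)$ in $\YY_\infty$. We have $|\Theta|_4\lesssim1$ by the Hausdorff--Young inequality, so by Lemma \ref{lem:prod}(b) they are $O(\Lambda^Ch^{9/10-1/4})=O(h^{3/5})$ in $\YY_2$. In the same way $w\mapsto\Pi(v^\sharp w)$ has norm $O(N^C)$ for $q=\infty$ and norm $O(\Lambda^Ch^{9/10-1/2})=O(h^{1/3})$ for $q=2$. Interpolation gives the three claims.
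\end{proof}

\section{Invertibility of a linearization}\label{sec:lin}

We first consider the low harmonics. With $V=c_1\Theta+k_0v^\flat$ let
$$(\cL w)_n=P_nw_n+2n^2(Vw)_n,\qquad 0<|n|\le N,\quad w=\Pi w,$$
and write $\cL P^{-1}=1+K$. Let $K^\Lambda$ be the operator $K$ with $V$ replaced by $V^\Lambda=c_1\Theta^\Lambda+k_0I[a^\Lambda]$. Put
$$L=\Lambda^{C_1},\qquad K_\Lambda=1_LK^\Lambda1_L,$$
where $1_L$ is the Fourier projection onto $|\lambda|\le L$ and $C_1$ is a large numerical constant. The exponents $C$ in the next three lemmas do not depend on $C_1$.

\begin{lemma}\label{lem:far}
$\|K-K_\Lambda\|_{\YY_q\to\YY_q}\lesssim N^C\Lambda^{-1/(3q)}$ for $2\le q\le\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:prod}(a), \eqref{eq:IX} and Lemma \ref{lem:smooth}, we have $\|K-K^\Lambda\|\lesssim N^C\Lambda^{-1/6}$ and $\|K^\Lambda\|\lesssim N^C$ for all $q$. By interpolation it suffices to show $\|K^\Lambda-K_\Lambda\|\lesssim\Lambda^CL^{-1/4}$ for $q=2$.

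Let $w,w'$ belong to the harmonics $n,n'$ and have spectrum in $|\lambda|\le M$, where $M\ge L$. We claim that
\begin{equation}\label{eq:tri}
\jb{n'-n}^\tau\Big|\int V_{n'-n}^\Lambda w\,\overline{w'}\,dx\Big|\lesssim\Lambda^CM^{1/4}\|m_n^{1/2}\hat w\|_{L_2}\|w'\|_{L_2}.
\end{equation}
For $n=n'$ this follows from $\|\Theta^\Lambda\|_\infty\lesssim\Lambda$. Otherwise decompose $V_{n'-n}^\Lambda$ by a partition of unity into caps of radius $\alpha=\min\{\pi,N^C(hM)^{1/2}\}$. By \eqref{eq:res}, each piece interacts only with the parts of $w$ and $w'$ whose directions lie in the doubled cap. We estimate it in $L_4\times L_4\times L_2$ by Lemma \ref{lem:waves}(c) and \eqref{eq:ST}, which gives the factor $\Lambda^C\alpha^{1/2}h^{-1/4}$. Summation with the Cauchy--Schwarz inequality proves \eqref{eq:tri}.

The same bound holds with the roles of $w,w'$ exchanged, and with $h\nabla V^\Lambda$ in place of $V^\Lambda$. By the Leibniz rule, the latter accounts for the weight $\jb{h\xi}$. In $K^\Lambda-K_\Lambda$ the input or the output has $|\lambda|>L$. Decompose dyadically according to the larger of these two values, say $|\lambda|\sim M$. By \eqref{eq:m} the corresponding factor gains $M^{-1/2}$ in $L_2$, and $\sum M^{-1/4}\lesssim L^{-1/4}$.
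\end{proof}

\begin{lemma}\label{lem:loc}
Let $g=1_Lg$, and suppose that the directions $\omega$ in the spectra of all $g_n$ lie in one cap of radius $h^{1/2}L$. Then $\|g\|_{\YY_2}\lesssim N^C\Lambda^{1/12}\|(1+K_\Lambda)g\|_{\YY_2}$. This remains true if $V^\Lambda$ is replaced by $c_1\Theta^\Lambda$.
\end{lemma}

\begin{proof}
Let $\omega_0$ be the centre of the cap. With $x',\eta\perp\omega_0$ we write
\begin{gather*}
x=X(s,\omega_0)+h^{1/2}x',\qquad\xi=(n/h+\zeta)\omega_0+h^{-1/2}\eta,\\
P_n^{-1}g_n=h^{-1/2}e^{in(s-H(\omega_0))/h}Z_n(s,x').
\end{gather*}
Put $\lambda^0=\zeta+|\eta|^2/(2n)$ and $\|Z\|_{(t)}^2=\sum|n|^{2\tau}\|\jb{\lambda^0}^t\hat Z_n\|_{L_2}^2$.

\emph{Step 1: a model operator.} For $0<|n|\le N$ let
$$(\cL^0Z)_n=P_n^0Z_n+2n^2\sum_{n'}\cV_{n-n'}Z_{n'},\qquad P_n^0=-2in\partial_s-\Delta_{x'}-i\beta n^3,$$
where $\cV_0=c_1\Theta^\Lambda(x)$ and, for $j\ne0$,
$$\hat\cV_j(\zeta,\eta)=\frac{2\pi k_0}{ij}\,e^{-i\nabla^2H(\omega_0)(\eta,\eta)/(2j)}\,\tilde a_j^\Lambda\Big(\zeta+\frac{|\eta|^2}{2j},\omega_0\Big).$$
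Then $\cV_{-j}=\overline{\cV_j}$ and $|\cV_0|\lesssim\Lambda^{1/24}$. Evaluating a Fresnel integral, we find
\begin{equation}\label{eq:fres}
|\cV_j(s,x')|=|k_0|\,|J(s,\omega_0)|^{-1/2}|a_j^\Lambda(s,\omega_0)|,\qquad j\ne0 .
\end{equation}
Hence $\mathsf v(s):=\sum_{j\ne0}|j|^{\tau+1}\sup_{x'}|\cV_j|$ is $O(1)$ in $L_1\cap L_{3/2}$.

Let $\|Z(s)\|^2=\sum|n|^{2\tau}\|Z_n(s)\|_{L_2(\R^2)}^2$. Let $\mathbb F=L_2\cap L_6$ and $\mathbb F'=L_2+L_{6/5}$ be the spaces of functions of $s$ with values in this Hilbert space. Multiply $(\cL^0Z)_n$ by $\frac i{2n}|n|^{2\tau}\overline{Z_n}$, integrate in $x'$, sum and take the real part. After symmetrization in $n,n'$, the potential appears with the factor
$$\big|n|n|^{2\tau}-n'|n'|^{2\tau}\big|\lesssim|n-n'|^{\tau+1}|n|^\tau|n'|^\tau .$$
In particular $\cV_0$ drops out, and
$$\frac d{ds}\|Z\|+\frac\beta2\|Z\|\le C\mathsf v\|Z\|+\|\cL^0Z\| .$$
By the inequalities of Gronwall and Young, $\|Z\|_{\mathbb F}\lesssim\|\cL^0Z\|_{\mathbb F'}$ whenever both sides are finite.

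Sobolev's embedding in $s$, after conjugation with the Schr\"odinger group, gives $\|\cdot\|_{\mathbb F}\lesssim\|\cdot\|_{(1/3)}$ and by duality $\|\cdot\|_{(-1/3)}\lesssim\|\cdot\|_{\mathbb F'}$. By \eqref{eq:fres}, $\cL^0-P^0:\mathbb F\to\mathbb F'$ has norm $O(N^C\Lambda^{1/24})$. Now let $F=\cL^0Z$. The energy estimate, applied to $Z-(P^0)^{-1}F$, yields $\|Z\|_{\mathbb F}\lesssim N^C\Lambda^{1/24}\|F\|_{(-1/2)}$. Inserting this in $P^0Z=F-(\cL^0-P^0)Z$, we arrive at
\begin{equation}\label{eq:model}
\|Z\|_{(1/2)}\lesssim N^C\Lambda^{1/12}\|\cL^0Z\|_{(-1/2)} .
\end{equation}

\emph{Step 2: comparison.} By \eqref{eq:res}, the spectra of $g$ and $K_\Lambda g$ lie in a set $B=\{|\zeta|+|\eta|\le L^C\}$. For the model, the counterpart of \eqref{eq:res} is
$$\lambda_1^0+\lambda_2^0-\lambda^0=\frac{n_1n_2}{2n}\Big|\frac{\eta_1}{n_1}-\frac{\eta_2}{n_2}\Big|^2 .$$
So we may assume that $B$ also contains the part of the spectrum of $\cL^0Z$ with $|\lambda^0|\le L$. On $B-B$ we have $\lambda=\lambda^0+O(hL^C)$, $\omega=\omega_0+O(h^{1/2}L^C)$ and
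$$\frac nhH(\omega)=\frac nhH(\omega_0)+\xi\cdot\nabla H(\omega_0)+\frac{\nabla^2H(\omega_0)(\eta,\eta)}{2n}+O(h^{1/2}L^C).$$
The first two terms on the right are removed by our change of variables. Consequently the symbols of $P_n$ and $P_n^0$ differ there by $O(hL^C)$. Likewise, the Fourier transform in $(s,x')$ of $e^{-ij(s-H(\omega_0))/h}V_j^\Lambda$ differs from $\hat\cV_j$ by $O(\jb j^{-\tau}h^{1/2}L^C)$. For spectra in $B$, the norms of $\XX_2$ and $\YY_2$ agree with $\|\cdot\|_{(1/2)}$ and $\|\cdot\|_{(-1/2)}$ up to factors $N^C$.

Outside $B\cap\{|\lambda|\le L\}$ only $(\cL^0-P^0)Z$ contributes to $\cL^0Z$. There $|\lambda^0|\ge L/2$, so that its bound in $\|\cdot\|_{(-1/3)}$ gains a factor $L^{-1/6}$. Altogether,
$$\|\cL^0Z\|_{(-1/2)}\lesssim N^C\|(1+K_\Lambda)g\|_{\YY_2}+\big(h^{1/2}L^C+\Lambda^CL^{-1/6}\big)\|Z\|_{(1/2)} .$$
For large $C_1$ and small $\delta_0$ the last term is absorbed in \eqref{eq:model}. The same proof works with $\cV_j=0$ for $j\ne0$.
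\end{proof}

\begin{lemma}\label{lem:glue}
The operator $1+K_\Lambda$ is invertible on every $\YY_q$. Its inverse has norm $O(N^C\Lambda^{1/12})$ on $\YY_2$ and $O(L^C)$ on $\YY_\infty$.
\end{lemma}

\begin{proof}
It suffices to consider $g=1_Lg$. Put $F=(1+K_\Lambda)g$. Let $(\chi_\iota)$ be a partition of unity on $S^2$ into caps of radius $h^{1/2}L$ with bounded overlap, acting as Fourier multipliers. By \eqref{eq:res}, $K_\Lambda$ changes directions by at most $\Lambda^C(hL)^{1/2}$. The proof of Lemma \ref{lem:prod}(a) uses only the modulus of the kernel. Hence $\|[K_\Lambda,\chi_\iota]g\|_{\YY_2}$ is bounded by $\Lambda^CL^{-1/2}$ times the norm of the part of $g$ in the doubled cap. We apply Lemma \ref{lem:loc} to $\chi_\iota g$ and absorb the commutators. This gives
\begin{equation}\label{eq:glue}
\big\|(\|\chi_\iota g\|_{\YY_2})_\iota\big\|_{\ell_q}\lesssim N^C\Lambda^{1/12}\big\|(\|\chi_\iota F\|_{\YY_2})_\iota\big\|_{\ell_q},\qquad q\in\{2,\infty\}.
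\end{equation}
The case $q=2$ is the bound on $\YY_2$. The operator $K_\Lambda$ has a bounded kernel on a finite measure space, so the Fredholm alternative yields invertibility.

Write $K_\Lambda=K'+K''$, where $K'$ contains $\Theta^\Lambda$. The kernel of $K''$ is $O(L^Ch^{-1})$, and the region over a cap has measure $O(L^Ch)$. By \eqref{eq:glue},
$$\|K''g\|_{\YY_\infty}\lesssim L^Ch^{-1/2}\sup_\iota\|\chi_\iota g\|_{\YY_2}\lesssim L^C\|F\|_{\YY_\infty}.$$
The operator $K'$ changes directions by $O(h\Lambda)$ only, and its kernel is $O(L^Ch^{-2})$. The same argument for $1+K'$, with caps of radius $hL$, shows that $(1+K')^{-1}$ has norm $O(L^C)$ on $\YY_\infty$. The claim follows from $g=(1+K')^{-1}(F-K''g)$.
\end{proof}

\begin{lemma}\label{lem:inv}
There is a number $C_p$, depending only on $p$, such that for small $\varepsilon$ the operator $\cL:\XX_p\to\YY_p$ is invertible with $\|\cL^{-1}\|\le N^{C_p}$.
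\end{lemma}

\begin{proof}
Take for $\Lambda$ a large power of $N$. Since $1/12<1/6$, Lemmas \ref{lem:far} and \ref{lem:glue} and a Neumann series show that $\|(1+K)^{-1}\|\le N^C$ on $\YY_2$.

Suppose that $\|(1+K)^{-1}\|\le N^M$ on $\YY_q$ for some $q\in[2,p)$ and $M>0$. Let $\Lambda=N^{M'}$, with $M'$ large in terms of $M$ and $p$. By Lemma \ref{lem:far}, $\|(1+K_\Lambda)^{-1}\|\le2N^M$ on $\YY_q$. Let $t\in(0,1)$, depending only on $p$, be so small that the bound $L^C$ of Lemma \ref{lem:glue} satisfies $L^{Ct}\le\Lambda^{1/(6p)}$. Put $q'=\min\{p,q/(1-t)\}$. By the Riesz--Thorin theorem and Lemma \ref{lem:far}, we have on $\YY_{q'}$
$$\|(1+K_\Lambda)^{-1}\|\lesssim N^M\Lambda^{1/(6p)},\qquad\|K-K_\Lambda\|\lesssim N^C\Lambda^{-1/(3p)}.$$
The product is small, so that $(1+K)^{-1}$ is bounded by a power of $N$ on $\YY_{q'}$. We reach $p$ in finitely many steps. For small $\varepsilon$, all values of $\Lambda$ which were used lie below $\Lambda_*$.
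\end{proof}

Finally we turn to the full range of harmonics. Let $\EE_1$ and $\EE_0$ be the spaces of real, mean free functions in
$$W_2^2(\T;L_2(\R^3))\cap W_2^1(\T;W_2^2(\R^3))\qquad\text{and}\qquad W_2^1(\T;L_2(\R^3)),$$
respectively. For real $y=\Pi y$ we split the derivative of $\cN$ at $y$ as $T_y+S_y$, where
\begin{align*}
(T_yz)_n&=-h\Delta z_n-\frac{n^2}h\gamma_nz_n+2n^2\gamma_nk(\theta)\sum_{nn'>0}y_{n-n'}z_{n'},\\
(S_yz)_n&=2n^2\gamma_nk(\theta)\sum_{nn'<0}y_{n-n'}z_{n'} .
\end{align*}
In $S_y$ we have $|n|+|n'|=|n-n'|\le N$, so that this part loses no derivatives.

\begin{lemma}\label{lem:toep}
If $h\sum_jj^2\|y_j\|_\infty$ is smaller than a fixed constant, then $T_y:\EE_1\to\EE_0$ is invertible and $\|T_y^{-1}\|\lesssim h^{-C}$.
\end{lemma}

\begin{proof}
We have $|\gamma_n|\sim\jb{hn}^{-1}$, hence $|n^2\gamma_n|\lesssim|n|/h$, and $T_y$ is bounded. Let $T_yz=g$. It suffices to consider $n,n'\ge1$. Since $\gamma_n-\overline{\gamma_{n'}}=ihb(n+n')\gamma_n\overline{\gamma_{n'}}$ and $y_{-j}=\overline{y_j}$,
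$$-\operatorname{Im}\sum_n\frac1{n^2}\int g_n\overline{z_n}=\int b\sum_nn|\gamma_nz_n|^2-h\int bk\sum_{n,n'}(n+n')\,y_{n-n'}\gamma_n\overline{\gamma_{n'}}\,z_{n'}\overline{z_n}.$$
This is the balance of wave action. For $n\ne n'$ we have $n+n'\lesssim|n-n'|\sqrt{nn'}$, so the last term is absorbed by the preceding one. With $|\gamma_n|\gtrsim1/n$ we get
$$\sum_nn^{-1}\|z_n\|_{L_2}^2\lesssim\|g\|_{\EE_0}^2 .$$
For $n\ge1/h$, the imaginary part of the $n$-th equation, tested with $z_n$, gives
$$\|z_n\|_{L_2}\lesssim\frac{h^2}n\|g_n\|_{L_2}+h\sum_{n'}\|y_{n-n'}\|_\infty\|z_{n'}\|_{L_2}.$$
We multiply by $n^2$, take the $\ell_2$-norm and absorb the sum, using the previous estimate for indices below $1/h$. This shows $\|z_{\sigma\sigma}\|_{L_2}\lesssim h^{-C}\|g\|_{\EE_0}$, and the equation then bounds $\Delta z_\sigma$. The estimate is uniform along the path $(ty,t\Theta)$, $0\le t\le1$. At $t=0$ the operator is an invertible Fourier multiplier, so the method of continuity applies.
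\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{Step 1: the pressure for a given temperature.} Let $\Theta\in\mathcal K$. We seek a solution of \eqref{eq:N} in the form
$$v=y+z,\qquad y=v^\flat+v^\sharp+w,$$
with real $w\in\XX_p$ and $z\in\EE_1$. It is enough to solve $\Pi\cN(y)+S_yz=0$ together with the remaining part of \eqref{eq:N}, that is,
\begin{equation}\label{eq:sys}
\begin{aligned}
\cL w&=-\Pi\cM(v^\flat+v^\sharp)+k_0\Pi(2v^\sharp w+w^2)_{\sigma\sigma}-\Pi(\cN-\cM)(y)-S_yz,\\
T_yz&=-(1-\Pi)\cN(y)-\big(n^2\gamma_nk(\theta)(z^2)_n\big)_n .
\end{aligned}
\end{equation}
We work in the ball
\begin{equation}\label{eq:ball}
\|w\|_{\XX_p}+h^{-M}\|z\|_{\EE_1}\le\varrho:=h^{11/(10p)},
\end{equation}
where $M$ is a large numerical constant, and we choose $\tau=3M/\varepsilon$. In this ball $\|y\|_{\XX_p}\lesssim N^C$. By Lemmas \ref{lem:waves}(c), \ref{lem:app} and \ref{lem:prod}(b),
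\begin{equation}\label{eq:sup}
h\sum_jj^2\|y_j\|_\infty\lesssim\Lambda_*^Ch^{1/4}+N^Ch^{4/(5p)}.
\end{equation}
Thus Lemma \ref{lem:toep} applies.

We estimate the terms which have not been treated yet. The function $\gamma_n$ is analytic in $(h\Theta,hn)$. By Lemma \ref{lem:prod}(d) and a power series expansion, each of
$$h^{-1}(\gamma_n-1-ih\beta n+2hc_1\Theta),\qquad\gamma_nk(\theta)-k_0,\qquad\gamma_n-1$$
is a multiplier on $Y_p^n$ of norm $O(N^Ch^{3/4})$ for $|n|\le N$. So $\Pi(\cN-\cM)(y)$ is $O(h^{1/2})$ in $\YY_p$, and its Lipschitz constant in $w$ has the same bound.

Next, $\|y_j\|_{W_2^2}\lesssim h^{-C}|j|^{-\tau}\|y\|_{\XX_p}$ by \eqref{eq:m}, and
\begin{equation}\label{eq:crude}
\jb\xi^2|\widehat{gg'}(\xi)|\lesssim\|g\|_{W_2^2}\|g'\|_{W_2^2}.
\end{equation}
In $S_y$ the weight $|n|^\tau$ is at most $|n-n'|^\tau$. Hence $\|S_yz\|_{\YY_p}\lesssim h^{-C}\|y\|_{\XX_p}\|z\|_{\EE_1}$.

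The term $(1-\Pi)\cN(y)$ contains only the $f_n$ with $|n|>N$ and products $y_jy_{j'}$ with $|j|\ge N/2$. Its norm in $\EE_0$ and its Lipschitz constant in $w$ are therefore $O(h^{-C}N^{-\tau})=O(h^{3M-C})$. Finally $\|T_y-T_{y'}\|\lesssim h^{-C}\|y-y'\|_{\XX_p}$, and $\|(zz')_{\sigma\sigma}\|_{L_2}\lesssim\|z\|_{\EE_1}\|z'\|_{\EE_1}$ because $\EE_1$ controls $\|z\|_\infty$ and $\|z_\sigma\|_{L_4}$.

Now apply $\cL^{-1}$ and $T_y^{-1}$ to \eqref{eq:sys}. By the above and Lemmas \ref{lem:prod}(c), \ref{lem:app} and \ref{lem:inv}, the image of the ball has norm
$$\lesssim N^{C_p+C}\big(h^{6/(5p)}+h^{2/(3p)}\varrho+h^{-1/p}\varrho^2+h^{1/2}\big)+h^{M-C},$$
and the Lipschitz constant of the map is
$$\lesssim N^{C_p+C}\big(h^{2/(3p)}+h^{-1/p}\varrho+h^{1/2}\big)+h^{M-C}.$$
Choose $\varepsilon$ so small that $N^{C_p+C}\le h^{-1/(20p)}$. Then the map is a contraction of the ball \eqref{eq:ball}, and \eqref{eq:sys} has exactly one solution there. We obtain a solution $v=v[\Theta]\in\EE_1$ of \eqref{eq:N}. By \eqref{eq:sup} and Lemmas \ref{lem:smooth} and \ref{lem:app}, there is $\delta>0$ with
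\begin{equation}\label{eq:close}
h\|v\|_\infty+\|v-I[a]\|_{W_2^1(\T;L_2(\R^3))}\lesssim h^\delta .
\end{equation}

\emph{Step 2: the heat source.} Let $\Phi(\Theta)$ be the solution of
$$(W_b-\kappa_a\Delta)\Phi(\Theta)=Q_0\sum_nn^2|v_n|^2,\qquad v=v[\Theta].$$
By Lemma \ref{lem:prod}(c) with $2/p\le1/24$ and by \eqref{eq:crude}, the products which contain $v^\sharp$, $w$ or $z$ contribute $O(N^Ch^{4/(5p)})$ to $\Phi(\Theta)$ in $\cA$. It remains to consider $g=\sum n^2|v_n^\flat|^2$.

For $|\xi|\ge\Lambda_*^{1/12}$ we use the bound $|\hat g(\xi)|\lesssim N^C\jb\xi^{-1}\jb{h\xi}^{-1}$ from Lemma \ref{lem:prod}(c). These frequencies contribute $O(N^C\Lambda_*^{-1/288})$ in $\cA$, which is a positive power of $h$ for small $\varepsilon$. For $|\xi|\le\Lambda_*^{1/12}$, Lemma \ref{lem:waves}(a), the isometry of $I_n$ and Lemma \ref{lem:smooth} give
$$\hat g(\xi)=\int_{S^2}\int_\R e^{-i\xi\cdot X}\|U_\sigma\|_{L_2(\T)}^2\,ds\,d\omega+O(\Lambda_*^{-1/6}),$$
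and the error is $O(\Lambda_*^{-1/12}\jb\xi^{-1})$. In view of \eqref{eq:T} we conclude, after decreasing $\delta$, that
\begin{equation}\label{eq:Phi}
\|\Phi(\Theta)\|_\cA\le R_0+O(h^\delta),\qquad\|\Phi(\Theta)-\cT\Theta\|_*\lesssim h^\delta,
\end{equation}
where $R_0$ \emph{does not depend on} $R$. With $R=R_0+1$ and small $h$, the map $\Phi$ sends $\mathcal K$ into itself.

\emph{Step 3: a fixed point.} For fixed $h$ the set $\mathcal K$ is convex, closed and bounded in $W_2^2(\R^3)$. It is therefore compact and metrizable in the weak topology. Let $\Theta_j\rightharpoonup\Theta$ in $\mathcal K$. Then $\Theta_j\to\Theta$ locally uniformly and $d(\Theta_j,\Theta)\to0$. By \eqref{eq:abound}, the corresponding $v^\flat$ and $v^\sharp$ converge in $\XX_p$. A subsequence of the corresponding pairs $(w,z)$ converges weakly in the reflexive space $\XX_p\times\EE_1$ to a point of the ball \eqref{eq:ball}. By compact embedding the convergence is locally uniform, so we can pass to the limit in each harmonic of \eqref{eq:sys} in the sense of distributions. By uniqueness in the ball, the limit is the solution for $\Theta$. Hence $\Phi(\Theta_j)\rightharpoonup\Phi(\Theta)$.

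The Schauder--Tychonoff theorem provides a fixed point $\Theta_h\in\mathcal K$. Together with $v_h=v[\Theta_h]$ it gives a solution of \eqref{eq:WP}. The bounds in $L_\infty$ follow from \eqref{eq:close} and Lemma \ref{lem:prod}(d).

\emph{Step 4: the limit $h\to0$.} Since $\|\Theta_h\|_*\le R$, every sequence has a subsequence with $\Theta_h\rightharpoonup\Theta$ in $L_2$. Then $\|\Theta\|_*\le R$ and $d(\Theta_h,\Theta)\to0$. By \eqref{eq:T} and \eqref{eq:Phi},
\begin{equation}\label{eq:last}
\|\Theta_h-\cT\Theta\|_*\le O(h^\delta)+CQ_0|c_1|\,d(\Theta_h,\Theta)\to0 .
\end{equation}
Thus $\Theta=\cT\Theta$, which means that $\Theta$ and its wave form $U$ solve \eqref{eq:ray}, \eqref{eq:heat}. By \eqref{eq:close} and \eqref{eq:abound}, the second term in \eqref{eq:conv} is $O(h^\delta+d(\Theta_h,\Theta))$.

For the third term apply stationary phase to \eqref{eq:Debye} with $A=a_n^{\Lambda_*}$ and $x\in D$. The critical points are the directions of the rays through $x=X(s,\omega)$. The eigenvalues $s_j-s$ of the Hessian are bounded away from zero, and its signature is $2-2\nu$. Hence
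$$I_n[a_n^{\Lambda_*}](x)=\sum_{X(s,\omega)=x}|J|^{-1/2}(-i\sgn n)^\nu a_n^{\Lambda_*}(s,\omega)\,e^{in(s-H(\omega))/h}+O(h\Lambda_*^C).$$
By Lemma \ref{lem:smooth}, $I[a]-R_h[U]=O(h^\delta)$ in $W_2^1(\T;L_2(D))$. This proves (1).

If $Q_0|c_1|$ is small, then $\cT$ is a contraction for $\|\cdot\|_*$ by \eqref{eq:T}. Its fixed point $\Theta$ is unique, and the last term in \eqref{eq:last} can be absorbed. So $\|\Theta_h-\Theta\|_*\lesssim h^\delta$, and (2) follows. \qed

\begin{thebibliography}{99}

\bibitem{BW} T.~Boudjeriou and M.~Winkler, Global smooth behavior in Kuznetsov and Westervelt type viscous wave equations: a unifying approach covering $W^{1,q}$-small initial data, arXiv:2609.02795.

\bibitem{Bou} J.~Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, \emph{Geom. Funct. Anal.} 3 (1993).

\bibitem{CR} R.~Carles and J.~Rauch, Focusing of spherical nonlinear pulses in $\R^{1+3}$, II. Nonlinear caustic, \emph{Rev. Mat. Iberoamericana} 20 (2004), 815--864.

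\bibitem{ES} N.~Eptaminitakis and P.~Stefanov, Weakly nonlinear geometric optics for the Westervelt equation and recovery of the nonlinearity, arXiv:2208.13945.

\bibitem{Gru} A.~Gr\"unrock, An improved local well-posedness result for the modified KdV equation, \emph{Int. Math. Res. Not.} (2004).

\bibitem{Gue} O.~Gu\`es, D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires, \emph{Asymptotic Anal.} 6 (1993).

\bibitem{HK} J.~K.~Hunter and J.~B.~Keller, Caustics of nonlinear waves, \emph{Wave Motion} 9 (1987), 429--443.

\bibitem{JMR1} J.-L.~Joly, G.~M\'etivier and J.~Rauch, Coherent and focusing multidimensional nonlinear geometric optics, \emph{Ann. Sci. \'Ecole Norm. Sup.} 28 (1995).

\bibitem{JMR2} J.-L.~Joly, G.~M\'etivier and J.~Rauch, Nonlinear oscillations beyond caustics, \emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem{JMR3} J.-L.~Joly, G.~M\'etivier and J.~Rauch, Caustics for dissipative semilinear oscillations, \emph{Mem. Amer. Math. Soc.} 144 (2000).

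\bibitem{Kal} B.~Kaltenbacher, Periodic solutions and multiharmonic expansions for the Westervelt equation, \emph{Evol. Equ. Control Theory} 10 (2021).

\bibitem{KNV} A.~Kiselev, F.~Nazarov and A.~Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, \emph{Invent. Math.} 167 (2007).

\bibitem{MR} J.~M.~Manley and H.~E.~Rowe, Some general properties of nonlinear elements, I. General energy relations, \emph{Proc. IRE} 44 (1956).

\bibitem{NS1} V.~Nikoli\'c and B.~Said-Houari, Local well-posedness of a coupled Westervelt--Pennes model of nonlinear ultrasonic heating, \emph{Nonlinearity} 35 (2022).

\bibitem{NS2} V.~Nikoli\'c and B.~Said-Houari, The Westervelt--Pennes model of nonlinear thermoacoustics: global solvability and asymptotic behavior, \emph{J. Differential Equations} 336 (2022).

\bibitem{Pen} H.~H.~Pennes, Analysis of tissue and arterial blood temperatures in the resting human forearm, \emph{J. Appl. Physiol.} 1 (1948).

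\bibitem{RK} B.~Rainer and B.~Kaltenbacher, Existence, uniqueness, and numerical solutions of the nonlinear periodic Westervelt equation, arXiv:2407.17043.

\bibitem{SS} C.~E.~Shin and Q.~Sun, Polynomial control on stability, inversion and powers of matrices on simple graphs, arXiv:1705.07385.

\bibitem{Ste} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{Tes} R.~Tessera, Left inverses of matrices with polynomial decay, arXiv:0801.1532.

\bibitem{Wes} P.~J.~Westervelt, Parametric acoustic array, \emph{J. Acoust. Soc. Am.} 35 (1963).

\bibitem{Wil} M.~Wilke, $L_p$-$L_q$-theory for a quasilinear non-isothermal Westervelt equation, arXiv preprint, 2022.

\end{thebibliography}

\end{document}
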